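# Capillary theory of Josephson oscillations of quantum droplets in two-dimensional dual-core traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse small-amplitude tunnelling between two-dimensional quantum droplets in a dual-core trap, without a variational ansatz. For any norm $N$ and coupling $K$, we obtain two-sided bounds on the lowest Josephson frequency and show that the two-mode formula gives only the mean-square frequency of the signal. For flat-top droplets of radius $R$, density $n_0$ and surface tension $\sigma$, we prove the asymptotic law
$$\omega_J^2\simeq\frac{\sigma}{n_0R^3}\,\frac{xI_1(x)}{I_0(x)}\,(x^2-1),\qquad x=2\sqrt K\,R,$$
with uniform error estimates. The mode has weight $2I_1(x)/[xI_0(x)]$ in the population imbalance, and the critical coupling is $K_c\simeq\pi n_0/2N$. In the $\pi$ phase we derive the frequencies and growth rates, and prove that large droplets are unstable at every coupling below half the bulk binding energy per atom. The asymptotic results hold for both the logarithmic and the quartic Lee-Huang-Yang term.

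## I. Introduction

Quantum fluctuations, described by the Lee-Huang-Yang (LHY) energy, can turn a Bose mixture into a self-bound liquid [1]. When two droplets of this liquid are linked by tunnelling, they form a bosonic Josephson junction. Such junctions are usually described by a two-mode model, in which the populations change while the spatial profiles stay fixed [2]. A liquid behaves differently: it takes up additional atoms by moving its edge.

Otajonov, Abdullaev and Shermaxmatov [3] studied two-dimensional droplets in a dual-core trap with a fixed-shape variational approximation (VA) and simulations. They reported that the VA fails for large norms. At $K=0.01$ it places the return of Josephson oscillations at $N=23.70$, against $86.54$ in simulations, and its critical coupling becomes negative. They also saw $\pi$-phase droplets separate after five to seven periods. A later work [4] treats the quartic LHY term and vortices, again with a fixed-shape ansatz. Symmetry breaking and restoration in related dual-core models were studied, mainly numerically, in Refs. [5,6].

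Capillary physics is well established for a single body of quantum liquid. Rayleigh's dispersion relation for a jet [7] has been compared with numerical results for quantum filaments [8], and an effective theory of droplet surface modes is given in Ref. [9].

Here we show that Rayleigh's relation also governs tunnelling between droplets, with $2\sqrt K$ in place of the axial wave number. We derive it from the coupled field equations with controlled errors. This provides the large-$N$ theory missing from Refs. [3,4].

Section II defines the model, and Section III gives results valid at every norm. Section IV proves the estimates needed for flat-top droplets. Sections V and VI treat the zero- and $\pi$-phase modes.

## II. The model

The fields in the two cores obey
$$
\begin{aligned}
iu_t+\tfrac12\nabla^2u-F(|u|^2)u+Kv&=0,\\
iv_t+\tfrac12\nabla^2v-F(|v|^2)v+Ku&=0,
\end{aligned}\tag{1}
$$
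with $K>0$. After rescaling, $F(n)=n\ln n$ in Ref. [3] and $F(n)=-n+n^{3/2}$ in Ref. [4]. We treat both cases.

The energy per atom, $n^{-1}\int_0^nF$, has its minimum $\mu_*$ at $n=n_0$. The pair $(n_0,\mu_*)$ equals $(e^{-1/2},-e^{-1/2}/2)$ in the first case and $(25/36,-25/216)$ in the second. Define
$$
G(\phi)=\int_0^{\phi^2}F\,dn-\mu_*\phi^2,\qquad \sigma=\int_0^{\sqrt{n_0}}\sqrt{2G}\,d\phi .\tag{2}
$$
The function $G$ is nonnegative and vanishes only at $0$ and $\sqrt{n_0}$, where $G''>0$. The constant $\sigma$ is the surface tension. In the logarithmic case, $\sigma=\frac12n_0^{3/2}\int_0^1\sqrt{1-t+t\ln t}\,dt\approx0.099$.

We use the following known facts [10–12]. For each $\mu\in(\mu_*,0)$, the equation
$$-\tfrac12\nabla^2\phi+F(\phi^2)\phi=\mu\phi\tag{3}$$
has a unique positive, radial, decaying solution. It satisfies $\phi'<0$ for $r>0$ and $\phi^2<n_\mu$, where $n_\mu$ is the larger root of $F(n)=\mu$. It minimises $\int|\nabla\phi|^2$ under one integral constraint, so the operator $L_+$ below has at most one negative eigenvalue.

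The zero-phase ($s=1$) and $\pi$-phase ($s=-1$) states are $u=sv=\phi\,e^{-i(\mu-sK)t}$. Their total norm $N$ defines the radius $R$ through
$$N=2\pi n_0R^2 .$$

As usual for couplers [13], perturbations split into parts even and odd in the core index. The even part is the single-core problem and does not involve $K$. For the odd part, replace $\phi$ by $\phi+a+ib$ in $u$ and by $\phi-a-ib$ in $v$. Then
$$a_t=Ab,\qquad b_t=-Ba,\qquad A=L_-+2sK,\qquad B=L_++2sK,\tag{4}$$
where
$$L_-=-\tfrac12\nabla^2+F(\phi^2)-\mu,\qquad L_+=L_-+W,\qquad W=2\phi^2F'(\phi^2).$$
The squared frequencies $\Omega=\omega^2$ solve $ABa=\Omega a$, and $\Omega<0$ means exponential growth.

We work in a sector of angular momentum $\ell\ge0$, with $\langle f,g\rangle=\int_0^\infty fg\,r\,dr$. Equation (3) and its derivative give
$$L_-(\phi h)=-\tfrac12\phi\Big(h''+\frac{h'}r-\frac{\ell^2h}{r^2}\Big)-\phi'h',\qquad L_+\phi'=\frac{\ell^2-1}{2r^2}\,\phi'.\tag{5}$$
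In particular, $L_-\ge0$. Let $\lambda_\ell$ be the bottom of the spectrum of $L_+$ in sector $\ell$. Since $\phi'$ has no nodes, $\lambda_1=0$, and hence $\lambda_\ell\ge0$ for $\ell\ge1$. Taking $\phi'$ as a test function gives
$$\lambda_\ell\le\frac{\ell^2-1}{2R_*^2},\qquad R_*^2=\frac{\int\phi'^2\,r\,dr}{\int\phi'^2\,r^{-1}dr}.\tag{6}$$

## III. Josephson spectrum and bifurcation

In this section $s=1$, and $N$ and $K$ are arbitrary. Since $A\ge2K$, the substitution $a=A^{1/2}f$ turns Eq. (4) into $f_{tt}=-Tf$, with the self-adjoint operator $T=A^{1/2}BA^{1/2}$. The bottom of its spectrum is given by the Vakhitov-Kolokolov quotient [14],
$$\Omega_\ell=\inf_a\frac{\langle a,Ba\rangle}{\langle a,A^{-1}a\rangle}.\tag{7}$$
Because $W\to0$ at infinity, the essential spectrum of $T$ starts at $(|\mu|+2K)^2$. We call $\omega_J=\sqrt{\Omega_0}$ the Josephson frequency.

**Critical coupling.** By Eq. (7), all odd modes oscillate if $K>K_c=-\lambda_0/2$, and a radial mode grows if $K<K_c$. Equation (6) and $L_+\ge\min W$ give
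$$\frac1{4R_*^2}\le K_c\le\tfrac12\max(-W).\tag{8}$$
Thus $K_c$ is positive at every norm. In the logarithmic case $K_c\le e^{-2}$, which is the dimer threshold of Ref. [3].

**Meaning of the two-mode formula.** The population imbalance is $Z=-2\langle\phi,a\rangle/\|\phi\|^2$. Take the initial data $a=-Z_0\phi/2$, $b=0$, and put $\hat\phi=\phi/\|\phi\|$. Since $A\phi=2K\phi$,
$$Z(t)=Z_0\,\langle\hat\phi,\cos(t\sqrt T)\,\hat\phi\rangle .\tag{9}$$
The mean-square frequency of this signal is
$$\bar\Omega=\langle\hat\phi,T\hat\phi\rangle=2K(2K+\bar W)\ge\Omega_0,\qquad\bar W=\langle\hat\phi,W\hat\phi\rangle.\tag{10}$$
Evaluated on a super-Gaussian, Eq. (10) is exactly the zero-phase VA formula of Ref. [3]. That formula therefore approximates an average over the whole spectrum.

For $F=n\ln n$, the Pohozaev identities [10] read
$$\langle\phi^4,\ln\phi^2-\tfrac12\rangle=2\mu\|\phi\|^2,\qquad \|\phi^2\|^2=2|\mu|\,\|\phi\|^2-\|\phi'\|^2.$$
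They give $\bar W=2|\mu|-3\|\phi'\|^2/\|\phi\|^2$. Hence $\Omega_0\le\bar\Omega<(|\mu|+2K)^2$, and the Josephson mode is a localised mode for every $N$ and $K$.

**Two-sided bound.** Suppose that $\lambda_\ell$ is an eigenvalue, as it always is for $\ell=0,1$. Let $\chi$ be its normalised eigenfunction, and put
$$\beta=\lambda_\ell+2sK,\qquad m=\langle\chi,A^{-1}\chi\rangle .$$
Let $\Lambda\ge2K$ be the bottom of the spectrum of $A$, and $\Gamma\ge2K$ that of $B$ on $\chi^\perp$. For $\beta\neq0$,
$$T^{-1}=\frac m\beta\,|\psi\rangle\langle\psi|+S,\qquad \psi=\frac{A^{-1/2}\chi}{\sqrt m},\qquad0\le S\le\frac1{\Lambda\Gamma}.\tag{11}$$
If $\beta>0$, then $1/\Omega_\ell$ is the top of the spectrum of $T^{-1}$. If $\beta<0$, then $T$ has exactly one negative eigenvalue, and $1/\Omega_\ell$ is the bottom of the spectrum of $T^{-1}$. In both cases, Eq. (11) and the test vector $\psi$ yield
$$\frac m\beta\le\frac1{\Omega_\ell}\le\frac m\beta+\frac1{\Lambda\Gamma}.\tag{12}$$
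By the min-max principle, the rest of the spectrum of $T$ lies in $[\Lambda\Gamma,\infty)$. For $\beta=0$ we have $\Omega_\ell=0$, with eigenvector $\psi$.

## IV. Flat-top limit

We now let $\varepsilon=\mu-\mu_*\downarrow0$. The positive constants $c,C$ and the $O(\cdot)$ terms are independent of $\mu$ and $K$, but may depend on a fixed $\ell$. Results of the kind in Subsections A and B are known for double-power nonlinearities [11]. We give proofs that also cover the logarithmic case.

### A. Droplet profile

We show that $R\to\infty$, that $\varepsilon=O(1/R)$, and that
$$\big|\phi-\sqrt{n_\mu}\,\mathbf 1_{r<R}\big|+\frac{|\phi'|}{\min(r,1)}\le Ce^{-c|r-R|},\tag{13}$$
$$\|\phi'\|^2=\sigma R+O(1),\qquad R_*=R+O(1).\tag{14}$$

Equation (3) reads $\nabla^2\phi=G'(\phi)-2\varepsilon\phi$, and integrates to
$$E(r):=\tfrac12\phi'^2-G(\phi)=\int_r^\infty\frac{\phi'(t)^2}t\,dt-\varepsilon\phi^2.\tag{15}$$
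At $r=0$ this gives $G(\phi(0))<\varepsilon\phi(0)^2$, so $\phi(0)\to\sqrt{n_0}$. It also gives $|E|\le C\varepsilon$ everywhere.

Fix $n_1<n_0$ with $F'(n_1)>0$, and define $\rho$ by $\phi(\rho)^2=n_1$. Since $\phi'=-\sqrt{2G+2E}$ and $G$ has a double zero at $\sqrt{n_0}$, we have $\rho\to\infty$. Moreover, $\phi(\rho+z)$ converges to the planar front $\Phi(z)$, which solves $\Phi'=-\sqrt{2G(\Phi)}$. By monotonicity, the convergence is uniform.

For $r\ge\rho$, put $y=-\phi'/\phi$. Equation (15) gives
$$y^2\ge2G(\phi)/\phi^2-2\varepsilon\ge c.\tag{16}$$
So $\phi\le Ce^{-c(r-\rho)}$. The same bound holds for $|\phi'|=r^{-1}\int_r^\infty\nabla^2\phi\;t\,dt$.

For $r\le\rho$, the function $d=\sqrt{n_\mu}-\phi>0$ obeys $c^2d\le\nabla^2d\le Cd$, because $F'$ is positive there. Comparison with $I_0(cr)$ shows that $d$ decays exponentially in $\rho-r$. The formula $d'=r^{-1}\int_0^r\nabla^2d\;t\,dt$ then bounds the derivative. This proves Eq. (13) with $\rho$ in place of $R$.

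Since $n_\mu=n_0+O(\varepsilon)$, Eq. (15) at $r=0$ now gives $\varepsilon\le C(\varepsilon^2+1/\rho)$. Hence $\varepsilon=O(1/\rho)$ and $N=2\pi n_0\rho^2+O(\rho)$. Thus $R=\rho+O(1)$, and Eq. (13) follows.

Next, $|E'|\le C|\phi'|/R$, while $E(\infty)=0$ and $E(0)=O(R^{-2})$. Integrating from either end, and using $\sqrt{2G}\ge c\min(\phi,|\sqrt{n_0}-\phi|)$, we obtain
$$|E|\le C\big(\sqrt{2G}/R+R^{-2}\big).$$
Therefore $|\phi'|=\sqrt{2G}+O(1/R)$ uniformly, and $\int\phi'^2dr=\int|\phi'|\,d\phi=\sigma+O(1/R)$. Together with Eq. (13), this proves Eq. (14).

### B. Spectrum of $L_+$

We show that $\lambda_\ell$ is a simple eigenvalue, that the rest of the spectrum in its sector lies above a constant $\Gamma_0>0$, and that
$$\lambda_\ell=\frac{\ell^2-1}{2R^2}+O(R^{-3}),\qquad\Big\|\chi+\frac{\phi'}{\|\phi'\|}\Big\|=O(R^{-3}).\tag{17}$$

The potential in $L_+$ is $\frac12G''(\phi)-\varepsilon$. The planar operator $H=-\frac12\partial_z^2+\frac12G''(\Phi)$ has the nodeless zero mode $\Phi'$ and a strictly positive essential spectrum. It therefore has a gap above zero.

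Choose a smooth partition $\zeta_1^2+\zeta_2^2=1$, with $\zeta_1$ supported in $r<R/2$, $\zeta_2$ supported in $r>R/4$, and $|\zeta_j'|\le C/R$. The localisation formula gives
$$\langle f,L_+f\rangle=\sum_j\langle\zeta_jf,L_+\zeta_jf\rangle+O(R^{-2})\|f\|^2.$$
On the support of $\zeta_1$ the potential exceeds a positive constant. The second term equals the form of $H$ on $\sqrt r\,\zeta_2f$, up to $o(1)\|f\|^2$. Hence $L_+\ge\Gamma_0$ on the codimension-one subspace where $\sqrt r\,\zeta_2f\perp\Phi'(r-\rho)$.

Finally, Eqs. (5) and (13) give
$$\big\|[L_+-(\ell^2-1)/2R^2]\,\zeta_2\phi'\big\|\le CR^{-3}\|\phi'\|.$$
The spectral theorem and the gap yield Eq. (17).

### C. Spectrum of $L_-$

We show that each min-max value of $2R^2L_-$ converges to the corresponding Neumann eigenvalue of the unit disc. In sector $\ell$ these are the squares of the positive zeros of $J_\ell'$, together with $0$ if $\ell=0$.

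For $f=\phi p$, Eq. (5) gives
$$2\langle f,L_-f\rangle=\int\phi^2\big(p'^2+\ell^2p^2/r^2\big)\,r\,dr=:Y.$$
The upper bound follows by taking for $p$ the Neumann eigenfunctions of the disc $r<R$, continued as constants outside it.

For the lower bound, put $r_0=R-\sqrt R$. On $r<r_0$ we have $\phi^2=n_0+o(1)$. On $r\ge r_0$, Eqs. (13) and (16) give $Q(r):=\int_r^\infty\phi^2t\,dt\le C\sqrt R\,r\phi^2$. Integrating by parts,
$$\int_{r_0}^\infty f^2r\,dr=Q(r_0)p(r_0)^2+2\int_{r_0}^\infty Qpp'\,dr.$$
Apply the Cauchy-Schwarz inequality and the trace bound $p(r_0)^2\le C(R^{-2}\|f\|^2+Y)$. The result is
$$\int_{r_0}^\infty f^2r\,dr\le CR^{-1/2}\big(\|f\|^2+R^2Y\big).$$
On a subspace where $Y\le CR^{-2}\|f\|^2$, restriction to $r<r_0$ thus keeps all but a vanishing fraction of the norm and does not increase $Y$. The min-max principle gives the lower bound.

### D. Inertia of the edge

Put
$$\kappa=2\sqrt K,\qquad x=\kappa R,\qquad\delta=\frac1R+\kappa,\qquad D=\frac{x\,\mathcal C_\ell'(x)}{\mathcal C_\ell(x)},$$
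where $\mathcal C_\ell=I_\ell$ for $s=1$ and $\mathcal C_\ell=J_\ell$ for $s=-1$. For $s=1$ we allow every $x>0$, provided that $K$ is small. For $s=-1$ we keep $x$ in a compact subset of $(0,\infty)$ containing no zero of $J_\ell J_\ell'$. We show that
$$m=\frac{n_0R}{2\sigma D}\,[1+O(\delta)].\tag{18}$$

First,
$$\|A^{-1}\|\le\frac{CR^2}{(1+x)|D|}.\tag{19}$$
For $s=1$, $\ell=0$, this holds because $A\ge2K$ and $D\asymp x^2/(1+x)$. For $s=1$, $\ell\ge1$, Subsection C gives $A\ge c(1+x^2)/R^2$, and $D\asymp1+x$. For $s=-1$, Subsection C shows that $2K$ stays at a distance $c/R^2$ from the spectrum of $L_-$.

Let $h(r)=\mathcal C_\ell(\kappa r)/[\kappa\,\mathcal C_\ell'(x)]$, so that $h'(R)=1$ and $h(R)=R/D$. For small $\kappa$, the product $\phi h$ decays exponentially. Bessel's equation and Eq. (5) give the exact identity
$$A(\phi h)=-\phi'h'.\tag{20}$$
We also have
$$|h'(r)-1|+|h(r)/h(R)-1|\le C\delta|r-R|\,e^{C\delta|r-R|}.\tag{21}$$
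For $s=1$, this follows because $h'/h$ and $h''/h'$ are $O(\kappa+1/r)$, which suffices for $r\ge R/2$, while $h$ and $h'$ are nondecreasing, which suffices for $r<R/2$. For $s=-1$, it follows from $|h'|\le C$, $|h''|\le C/R$ and $|h(R)|\ge cR$.

Write $\phi'=\phi'h'+\xi$. Equations (13) and (21) give $\|\xi\|^2\le C\delta^2R$, and Eq. (20) gives
$$\langle\phi',A^{-1}\phi'\rangle=-\int\phi\phi'\,h\,(2-h')\,r\,dr+\langle\xi,A^{-1}\xi\rangle.$$
Since $-\int\phi\phi'dr=\phi(0)^2/2$, the first term is $(n_0R^2/2D)[1+O(\delta)]$. By Eq. (19), the second is $O(\delta R^2/|D|)$. Now divide by $\|\phi'\|^2$. By Eqs. (17) and (19), passing from $-\phi'/\|\phi'\|$ to $\chi$ adds a relative error $O(R^{-2})$. This proves Eq. (18).

For $s=-1$, the relation $A^{-1}\phi'=-\phi h+A^{-1}\xi$ and the bound $\|\phi h\|\le CR^2$ also give
$$\|A^{-1}\chi\|^2\le CR^3.\tag{22}$$

## V. Zero-phase mode

### A. Frequency and weight

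The relative width of the interval in Eq. (12) is $\eta=|\beta|/(m\Lambda\Gamma)$. We have $|\beta|\le C(1+x^2)/R^2$ and $\Gamma\ge\Gamma_0$. Equations (18) and (19) then give $\eta\le C\delta$, and therefore $\Omega_\ell=(\beta/m)[1+O(\delta)]$. This is our main result.

*For each $\ell$, and all sufficiently small $\mu-\mu_*$ and $K$,*
$$
\boxed{\;\Omega_\ell=\frac{\sigma}{n_0R^3}\,\frac{xI_\ell'(x)}{I_\ell(x)}\,\big(x^2+2R^2\lambda_\ell\big)\Big[1+O\big(R^{-1}+\sqrt K\big)\Big],\;}\tag{23}
$$
*where $2R^2\lambda_\ell=\ell^2-1+O(1/R)$. The estimate is uniform in $x$, including at the threshold. The rest of the spectrum in that sector satisfies $\omega^2\ge2K\Gamma_0$.*

To find the weight of the Josephson mode in Eq. (9), note that $(\beta/m)T^{-1}$ is within $\eta$ of the projector onto $\psi$. Hence $\Omega_0$ is a simple eigenvalue with eigenvector $\psi+O(\delta)$. Equations (13), (14) and (17) give
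$$\langle\hat\phi,\psi\rangle^2=\frac{\langle\hat\phi,\chi\rangle^2}{2Km},\qquad\langle\hat\phi,\chi\rangle^2=\frac{n_0}{2\sigma R}\,[1+O(1/R)].$$
Inserting Eq. (18), we obtain
$$\frac{Z(t)}{Z_0}=w\cos\omega_Jt+Z_{\rm f}(t),\qquad w=\frac{2I_1(x)}{xI_0(x)}+O(\delta).\tag{24}$$
Here $|Z_{\rm f}|\le1-w$, and $Z_{\rm f}$ contains only the faster frequencies $\omega^2\ge2K\Gamma_0$.

### B. Threshold and limiting regimes

Equation (17) gives the critical coupling
$$K_c=\frac{\pi n_0}{2N}\,\big[1+O(N^{-1/2})\big].\tag{25}$$
This is Plateau's criterion $x=1$. Surface tension favours one large droplet over two equal ones, while tunnelling opposes a mismatch of their edges.

For the logarithmic model at $K=0.01$, the leading term of Eq. (25) gives $N_c\approx95$. The simulations of Ref. [3] gave $86.54$, and the VA gave $23.70$. The agreement within about 10% involves no fitted parameter. It is not a precision test, since $R\approx5$ there and the simulations used $Z_0=0.1$. The negative VA threshold is explained by Eq. (10): the fixed-shape threshold is $-\bar W/2$, which tends to $-n_0F'(n_0)<0$.

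Near the threshold, $w\approx0.89$, so the capillary mode dominates the signal. It keeps more than half of the weight up to $x\approx3.3$. For $x\gg1$, its frequency becomes independent of $N$:
$$\omega_J\simeq\sqrt{8\sigma/n_0}\;K^{3/4}.$$
The two-mode frequency scales instead as $K^{1/2}$.

The bulk frequency takes over only as $w\to0$. Indeed, at fixed $K$, Eqs. (5) and (13) give
$$\|(T-\bar\Omega)\hat\phi\|^2=2K\big\langle(W-\bar W)\hat\phi,\;A(W-\bar W)\hat\phi\big\rangle=O(1/R).$$
So, as $R\to\infty$, the spectral weight concentrates at the dimer value $\omega^2=4K[K+n_0F'(n_0)]$.

### C. Moving droplets

Suppose that one droplet receives a small velocity $v_0$. The even part of this perturbation is a Galilean boost of the pair with velocity $v_0/2$. The odd part lies in the sector $\ell=1$, where the conserved energy $\langle a,Ba\rangle+\langle b,Ab\rangle$ is positive definite. The relative displacement therefore stays bounded, and Eq. (23) gives its lowest frequency:
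$$\omega_1^2\simeq\frac{\sigma}{n_0R^3}\,\frac{x^3I_1'(x)}{I_1(x)}.$$
Joint motion of the kind associated with Andreev-Bashkin drag in Refs. [3,4] thus follows, at small velocities, from binding by tunnelling. It requires no current-current coupling.

## VI. $\pi$-phase mode

### A. Frequencies and growth rates

For $s=-1$ the operator $A$ need not be positive, so we argue differently. Keep $x$ in a compact set as in Section IV D. Let $B^+$ be the inverse of $B$ on $\chi^\perp$, extended by zero. Then $\|B^+\|\le C$.

Consider the disc $|\Omega|\le\alpha R^{-2}$, with $\alpha$ small and fixed. By Eq. (19), $\|\Omega B^+A^{-1}\|\le\frac12$ in this disc. Projecting $Ba=\Omega A^{-1}a$ onto $\chi^\perp$ gives $a\propto(1-\Omega B^+A^{-1})^{-1}\chi$. Projecting onto $\chi$ then gives the eigenvalue condition
$$\beta=\Omega m+\Omega^2\big\langle A^{-1}\chi,\;(1-\Omega B^+A^{-1})^{-1}B^+A^{-1}\chi\big\rangle.\tag{26}$$

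Here $\beta=O(R^{-2})$ and $|m|\asymp R$. By Eq. (22), the last term is at most $C|\Omega|^2R^3$ in modulus. For small $\alpha$ and large $R$, the term $\Omega m$ dominates on the boundary of the disc, so Rouché's theorem gives exactly one root. This root is real by conjugation symmetry, and Eq. (26) shows that it is $O(R^{-3})$. The last term is then a relative correction $O(1/R)$, and
$$\Omega_\ell^{(\pi)}=\frac{\sigma}{n_0R^3}\,\frac{xJ_\ell'(x)}{J_\ell(x)}\,\big(2R^2\lambda_\ell-x^2\big)\,[1+O(1/R)].\tag{27}$$

The case $\ell=0$ gives the $\pi$-phase Josephson frequency. The case $\ell=1$ gives the rate $\gamma$ at which the droplets separate:
$$\omega_\pi^2\simeq\frac{\sigma}{n_0R^3}\,\frac{x(1+x^2)J_1(x)}{J_0(x)},\qquad\gamma^2\simeq\frac{\sigma}{n_0R^3}\,\frac{x^3J_1'(x)}{J_1(x)}.\tag{28}$$

For the parameters $N=100$, $K=0.01$ of Ref. [3], these formulas give $\omega_\pi\approx0.039$ and $\gamma\approx0.030$. A displacement then grows by about $e^{4.9}$ per Josephson period, or by $10^{11}$–$10^{15}$ in five to seven periods. The delay reported there is compatible with growth from numerical noise.

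### B. Absence of stable windows

By Eq. (27), sector $\ell\ge1$ is unstable for $\sqrt{\ell^2-1}<x<j'_\ell$, where $j'_\ell$ is the first positive zero of $J_\ell'$. The first intervals are $(0,1.84)$, $(1.73,3.05)$ and $(2.83,4.20)$. Consecutive intervals always overlap, because of the classical inequality [15]
$$j'_\ell>\sqrt{\ell(\ell+2)}.\tag{29}$$
Equation (27) is not uniform in $\ell$, so the following statement needs its own proof.

*Fix $K_0<|\mu_*|/2$. If $\mu-\mu_*$ is small enough, the $\pi$-phase state has an exponentially growing mode for every $K\in(0,K_0]$. Such a mode exists in the sector $\ell\ge1$ determined by*
$$\ell^2-1<4KR_*^2\le\ell(\ell+2).\tag{30}$$

By Eq. (6), $B$ has a negative direction in this sector. It suffices to prove that $A$ is strictly positive there. The infimum (7) is then negative and lies below the essential spectrum, so it is an eigenvalue. The same sign argument was used for odd modes of antiphase lattice solitons in Ref. [16].

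Put $k=\sqrt{\ell(\ell+2)}/R_*$, so that $4K\le k^2\le4K_0+O(1/R)$. Choose constants with
$$2\sqrt{K_0}<k_0<y_0<\sqrt{2|\mu_*|}.$$
Then $k\le k_0$ for large $R$. Since $G/\phi^2\to|\mu_*|$ as $\phi\to0$, Eqs. (13) and (16) allow us to fix $M$ such that
$$y\ge y_0\quad\text{for }r\ge r_1:=R_*+M,\qquad\frac2M<y_0-\frac{k_0^2}{y_0}.$$

We construct a positive supersolution $\phi h$ of $L_--k^2/2$. Take $h=J_\ell(kr)$ for $r\le r_1$. For $r>r_1$, continue it continuously with
$$\frac{h'}h=q:=\frac{k^2-\ell^2/r^2}{y_0}.$$

For $r>r_1$ we have $0<q\le k_0^2/y_0$, and $q'/q\le1/(r-\ell/k)\le1/M$. Equation (5) then gives
$$(2L_--k^2)(\phi h)=\phi h\,q\Big(2y-y_0-q-\frac1r-\frac{q'}q\Big)>0.$$

For $r<r_1$, the same expression equals $-2\phi'h'$. It is positive if $X:=kr_1<j'_\ell$. The kink at $r_1$ contributes a nonnegative delta function if $h'/h$ jumps downwards. We therefore need
$$X<j'_\ell,\qquad\frac{XJ_\ell'(X)}{J_\ell(X)}\ge\frac{X^2-\ell^2}{y_0r_1}.\tag{31}$$

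Since $0<X-\ell\le1+k_0M$, the right side of the second inequality is at most $C\ell/R$, and $\ell/R$ is bounded. Suppose that Eq. (31) fails along a sequence with $R\to\infty$. After passing to a subsequence, there are two cases.

1. The index $\ell$ is fixed. Then $X\to\sqrt{\ell(\ell+2)}<j'_\ell$ by Eq. (29). The left side of the second inequality has a positive limit, while the right side tends to zero.
2. The index $\ell$ tends to infinity. The transition-region asymptotics [17] give $j'_\ell-\ell\asymp\ell^{1/3}$ and, for bounded $X-\ell$, $XJ_\ell'(X)/J_\ell(X)\asymp\ell^{2/3}$. Both diverge, while $X-\ell$ and the right side stay bounded.

Each case contradicts the failure of Eq. (31).

Thus $(L_--k^2/2)(\phi h)\ge U\phi h$, with $U>0$ almost everywhere. Writing a test function as $f=\phi h\,p$ and integrating by parts gives $\langle f,(L_--k^2/2)f\rangle\ge\langle f,Uf\rangle$. So $L_-\ge k^2/2$, and $k^2/2$ is not an eigenvalue. It also lies below the essential spectrum $[|\mu|,\infty)$. The bottom of the spectrum of $L_-$ is therefore strictly above $k^2/2\ge2K$, which completes the proof.

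## VII. Conclusion

We have determined the low-frequency tunnelling spectrum of large two-dimensional droplets directly from the coupled LHY equations. The Josephson mode is an out-of-phase motion of the two edges. Equations (23) and (24) give its frequency and its weight in the population imbalance, and Eq. (25) gives the critical coupling. These results apply in the regime where the fixed-shape approximation fails, and Eq. (10) identifies what that approximation actually computes.

In the $\pi$ phase, the separation of the droplets is the first of a sequence of surface instabilities with overlapping windows. For large droplets they leave no stable coupling in $(0,K_0]$, for any fixed $K_0<|\mu_*|/2$.

The results concern the linearised dynamics, and the constants in the error terms have not been evaluated. Finite-amplitude self-trapping, vortex droplets, and the $\pi$ phase at $K\ge|\mu_*|/2$ are not treated here.
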